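\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newcommand\R{\mathbf R}
\newcommand\Z{\mathbf Z}
\newcommand\Q{\mathbf Q}
\newcommand\ve{\varepsilon}
\newcommand\lk{\operatorname{lk}}
\newcommand\st{\operatorname{st}}
\newcommand\conv{\operatorname{conv}}
\newcommand\Pyr{\operatorname{Pyr}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newcommand\para{\par\medskip\refstepcounter{thm}\textbf{\thethm.}\ }
\newcommand\remarks{\par\medskip\noindent\refstepcounter{thm}\textbf{Remarks \thethm.}\ }

\begin{document}
\title[Centrally symmetric lattice polytopes]
{Interior lattice points and $h^*$-vectors \\ of centrally symmetric lattice polytopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $P = -P$ be a $d$-dimensional lattice polytope with $I$ interior and $B$
boundary lattice points. Bey, Henk and Wills conjectured that
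$h^*_i + h^*_{d-i} \ge \binom di (I+1)$ for all $i$. We prove this inequality
up to the factor $1 - i/d$, for every $P$ and every $i \le d/2$. We prove it
exactly if $B \ge 2d + \sqrt2\,(I-1)$, and also if the interior lattice points are
coplanar, or are in general position, or lie in the interior of an inscribed
symmetric lattice cross-polytope. The general case remains open.
\end{abstract}

\maketitle

\begin{center}
{\sc Introduction}
\end{center}
\par\medskip
Let $P \subset \R^d$ be a $d$-dimensional lattice polytope such that $P = -P$, and
$(h^*_0, \dots, h^*_d)$ its $h^*$-vector. Then $h^*_0 = 1$, and $h^*_d$ is the number
$I$ of interior lattice points of $P$. Two coefficientwise lower bounds are classical.
Stanley's theorem on symmetric complexes [S1], combined with [BM], gives
$h^*_i \ge \binom di$. Hibi's theorem [Hi], which needs no symmetry, gives
$h^*_i \ge h^*_1 \ge I$ for $1 \le i < d$. The first bound does not grow with $I$, and
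the second one has no binomial factor. Bey, Henk and Wills [BHW] (see also [HT])
conjectured that the two effects multiply, in the form
\begin{equation*}
h^*_i + h^*_{d-i} \ge \binom di (I + 1) \qquad (0 \le i \le d).
\end{equation*}
The sum of these inequalities is their volume conjecture,
$d!\operatorname{vol}(P) \ge 2^{d-1}(I+1)$, which is the subject of the recent
preprint [V]. An asymptotic bound for the volume had been found by Henze [He]. For
$d \le 3$ the two conjectures are equivalent. For larger $d$, a bound on the volume
does not say how the volume is distributed among the coefficients.
\par
This paper concerns the individual coefficients. Our general result, Theorem 1.2,
implies that
\begin{equation*}
h^*_i + h^*_{d-i} \ge \Bigl(1 - \frac id\Bigr)\binom di (I + 1)
\qquad (0 \le i \le d/2)
\end{equation*}
for every $P$. Thus the conjecture always holds up to a factor 2, and it holds
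asymptotically when $i/d \to 0$. We know of no earlier bound of the order
$\binom di I$ valid for all $P$. In Corollary 1.3 and Theorem 1.6 we obtain the exact
inequality for four classes of polytopes, in all dimensions. We do not prove the
conjecture in full; Remarks 1.7 describe what is left.
\par
The proofs use non-convex star-shaped balls inside $P$ which extend to lattice
triangulations of $P$. They are built by sorting lattice points according to the
half-planes around a line, in the spirit of the three-dimensional constructions of
Edelsbrunner, Preparata and West [EPW]. Such a ball accounts for half of the
conjectured contribution of a lattice point. To use the fact that a point is interior,
we close the triangulation up to a sphere, and estimate the ideal generated by the
interior vertices in its Artinian face ring. For the exact results this ideal is split
along antipodal pairs of vertices, until only 2-spheres remain. For the whole ring,
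the numerical form of this splitting is familiar from the work of Athanasiadis [At]
on flag spheres.

\section{Statement of the results}

\para
Throughout, $d \ge 2$, and $P = -P$ is a $d$-dimensional polytope with vertices in
$\Z^d$. The polynomial $h^*(P) = \sum_i h^*_it^i$ is defined by
\begin{equation*}
\sum_{k \ge 0}|kP \cap \Z^d|\,t^k = \frac{h^*(P)}{(1-t)^{d+1}}.
\end{equation*}
Let $I$ (resp. $B$) be the number of lattice points in the interior (resp. on the
boundary) of $P$. We have $I \ge 1$ and $B \ge 2d$. Inequalities between polynomials
are understood coefficientwise, and $\binom ab = 0$ unless $0 \le b \le a$.
The conjecture of [BHW] reads
\begin{equation*}
\tag{1.1.1}
h^*_i + h^*_{d-i} \ge \binom di(I+1) \qquad (0 \le i \le d).
\end{equation*}
By symmetry, only the range $i \le d/2$ has to be considered. Note that (1.1.1) is
implied by
\begin{equation*}
\tag{1.1.2}
h^*(P) \ge (1+t)^{d-1}(1 + It).
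\end{equation*}
For $d = 2$ we have $h^*(P) = 1 + (I + B - 3)t + It^2$, so that (1.1.2) holds.
\par
The following theorem will be proved in Section 3.

\begin{thm}
For $0 \le i \le d$, we have
\begin{enumerate}
\item[(i)] \ $h^*_i \ge \binom di + (I + B - 2d - 1)\binom{d-2}{i-1}$,
\item[(ii)] \ $h^*_{d-i} \ge \binom di + (I-1)\binom{d-2}{i}$.
\end{enumerate}
\end{thm}

\begin{cor}
For $0 \le i \le d/2$, we have
\begin{equation*}
\tag{1.3.1}
h^*_i + h^*_{d-i} \ge 2\binom di + (I-1)\binom{d-1}{i} + (B - 2d)\binom{d-2}{i-1},
\end{equation*}
and the right hand side is at least $(1 - i/d)\binom di(I+1)$.
If $B \ge 2d + \sqrt2\,(I-1)$, then $(1.1.1)$ holds.
\end{cor}

\begin{proof}
The sum of (i) and (ii) is (1.3.1), and $\binom{d-1}i = (1 - i/d)\binom di$.
For the last assertion we may take $1 \le i \le d/2$, as (1.1.1) is an equality for
$i = 0$. Put
\begin{equation*}
\beta = B - 2d, \quad c = \binom{d-2}{i-1}, \quad
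\rho = \frac{i-1}{d-i}, \quad \tau = \frac{d-1-i}{i}.
\end{equation*}
Then $\binom{d-2}{i-2} = \rho c$ and $\binom{d-2}{i} = \tau c$. So we must show that
$E = h^*_i + h^*_{d-i} - 2\binom di$ is at least $c(I-1)(\rho + 2 + \tau)$.
By (1.3.1), $E \ge c(\beta + (I-1)(1+\tau))$, which suffices if
$\rho \le \sqrt2 - 1$. Otherwise $\sqrt2 - 1 < \rho < 1$, and $\rho\tau < 1$ gives
$\rho + \tau < \rho + \rho^{-1} < 2\sqrt2$. Applying Theorem 1.2 (i) to $i$ and to
$d-i$, we get $E \ge 2c(\beta + I - 1)$, which suffices in this case.
\end{proof}

\para
Let $d \ge 3$, and fix linearly independent lattice points $u_1, \dots, u_{d-2}$ of
$P$. Let $U$ be their linear span, and $C = \conv(\pm u_1, \dots, \pm u_{d-2})$. For
$x \notin U$, we call $U + \R_{>0}x$ the half-hyperplane of $x$, and put
$\Pyr(x) = \conv(C \cup \{x\})$. We write $x \prec x'$ if $x$ lies in the relative
interior of $\Pyr(x')$, that is, if
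\begin{equation*}
\tag{1.4.1}
x = cx' + \sum_j c_ju_j \quad\text{ with }\quad c > 0, \quad c + \sum_j|c_j| < 1.
\end{equation*}
This is a strict partial order. A set $X$ of lattice points of $P - U$ is said to be
\emph{nested} if any two distinct points of $X$ with the same half-hyperplane are
comparable. For example, two points on the same ray from the origin are comparable.
\par
The next theorem will be proved in Section 4.

\begin{thm}
Let $X$ be a nested set of $n$ points, $m$ of which lie in the interior of $P$.
If $n - m \ge 3$, then
\begin{equation*}
h^*(P) \ge (1+t)^{d-2}\bigl(1 + (n-2)t + (m+1)t^2\bigr).
\end{equation*}
\end{thm}

Cases (a) and (b) of the following theorem are deduced from Theorem 1.5 in 4.3.
Case (c) is treated in Section 5.

\begin{thm}
The inequalities $(1.1.1)$ hold in each of the following cases.
\begin{enumerate}
\item[(a)] The interior lattice points of $P$ lie in a plane.
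\item[(b)] There are linearly independent boundary lattice points $v_1, \dots, v_d$
with the following property: any two linearly independent vectors, taken from the
interior lattice points and $v_{d-1}, v_d$, remain linearly independent modulo
$v_1, \dots, v_{d-2}$.
\item[(c)] There are lattice points $v_1, \dots, v_d$ of $P$ such that all the interior
lattice points of $P$ lie in the interior of $\conv(\pm v_1, \dots, \pm v_d)$.
\end{enumerate}
In the cases {\rm (a)} and {\rm (b)}, the stronger inequality $(1.1.2)$ holds.
\end{thm}

\remarks
(i) \ Let $Q \subset \R^2$ be a symmetric lattice polygon, and let $P$ be the convex
hull of $Q$ and $\pm e_3, \dots, \pm e_d$. Then $h^*(P) = (1+t)^{d-2}h^*(Q)$ by [Br].
Hence Theorem 1.5 is an equality when the $u_j$ are $e_3, \dots, e_d$ and $X$ consists
of the non-zero lattice points of $Q$. If $Q$ has four boundary lattice points, then
(1.1.1) and (1.1.2) are equalities.
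\par
(ii) \ By the above results, a counterexample to (1.1.1) must satisfy
$2d < B < 2d + \sqrt2\,(I-1)$, and its interior lattice points must span a space of
dimension at least 3. Our exact argument breaks down when two interior lattice points
have the same half-hyperplane but are not comparable, or when a non-zero one lies
in $U$.

\section{Ideals generated by vertices}

\para
For a pure simplicial complex $K$ of dimension $e - 1$, put
$h(K) = \sum_i h_i(K)t^i = \sum_{F \in K}t^{|F|}(1-t)^{e - |F|}$. Let $\Q[K]$ be the
face ring, with one variable $x_v$ for each vertex $v$. Choose vectors $p_v \in \Q^e$
such that any $e$ of them are linearly independent, and let $\Theta$ be the space of
forms $\sum_v \ell(p_v)x_v$, where $\ell$ runs over the linear functionals on $\Q^e$.
We set $R(K) = \Q[K]/(\Theta)$. The Hilbert series of a graded space $J$ is denoted by
$H(J)$. For a set $Y$ of vertices, let $J(K, Y)$ be the ideal of $R(K)$ generated by the
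$x_y$ with $y \in Y$.
\par
We use the following standard facts; see [S3, Ch. II, III], or [AH, Lemmas 2.3, 2.6]
for the last two. Here a sphere means a rational homology sphere.
\par\medskip\noindent
(2.1.1) \ If $K$ is a ball or a sphere, then $H(R(K)) = h(K)$.
\par\medskip\noindent
(2.1.2) \ If $S$ is a sphere of dimension $e - 1$, then $R(S)_e \simeq \Q$, and the
product $R(S)_j \times R(S)_{e-j} \to R(S)_e$ is a perfect pairing.
\par\medskip\noindent
(2.1.3) \ For a vertex $v$ of a sphere $S$, the restriction to the closed star,
$r_v : R(S) \to \Q[\st v]/(\Theta)$, is surjective, and its kernel is the annihilator of
$x_v$. Eliminating $x_v$ identifies the target with $R(\lk v)$, formed with the images
of the $p_w$ in $\Q^e/\Q p_v$.
\par\medskip
Any $e - 1$ of these images are again linearly independent. If $v \notin Y$, then
$r_v$ maps $J(S,Y)$ onto $J(\lk v, Y')$, where $Y'$ is the set of neighbours of $v$
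in $Y$.

\begin{lem}
Let $v, v'$ be distinct non-adjacent vertices of a sphere $S$, and $J$ a homogeneous
ideal of $R(S)$. Then $H(J) \ge H(r_vJ) + tH(r_{v'}J)$.
\end{lem}

\begin{proof}
Since $r_v(x_{v'}) = 0$, the kernel of $J \to r_vJ$ contains $x_{v'}J$. By (2.1.3),
$x_{v'}J$ is isomorphic to $r_{v'}J$, with the degree raised by one.
\end{proof}

As a special case we recover a known bound ([At]).

\begin{cor}
If $S$ is a flag sphere of dimension $e - 1$, then $h(S) \ge (1+t)^e$.
\end{cor}

\begin{proof}
This is clear for $e = 0$. If $e \ge 1$, then $S$ has two non-adjacent vertices, since
it is flag and is not a simplex. Their links are flag spheres. Apply Lemma 2.2 with
$J = R(S)$, and use induction.
\end{proof}

\begin{lem}
Let $S$ be a $2$-sphere, and $Y$ a non-empty set of vertices which induces a connected
subgraph. Suppose that at least three vertices are not in $Y$. Let $\widehat Y$ be the
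union of $Y$ and the set of its neighbours. Then
\begin{equation*}
H(J(S,Y)) = |Y|\,t + (|\widehat Y| - 3)\,t^2 + t^3.
\end{equation*}
\end{lem}

\begin{proof}
Write $J = J(S,Y)$, and let $V$ be the vertex set. A form in $\Theta$ supported on $Y$
comes from a functional on $\Q^3$ killing three independent vectors, so it is zero.
Hence $\dim J_1 = |Y|$, and then $\dim J_3 = 1$ by (2.1.2).
\par
By (2.1.2), an element $a = \sum_v a_vx_v$ of $R(S)_1$ is orthogonal to $J_2$ if and
only if $ax_y = 0$ for all $y \in Y$. By (2.1.3), this means that for each $y \in Y$
there is a functional $\ell_y$ such that $a_v = \ell_y(p_v)$ for all vertices $v$ of
$\st y$. The stars of two adjacent vertices have a triangle in common. As $Y$ is
connected, all the $\ell_y$ are equal. Subtracting an element of $\Theta$, we see that
the orthogonal of $J_2$ is the image of the space of forms supported on
$V - \widehat Y$. That space meets $\Theta$ trivially, because $\widehat Y$ contains a
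triangle. Therefore
$\dim J_2 = (|V| - 3) - (|V| - |\widehat Y|) = |\widehat Y| - 3$.
\end{proof}

\para
A lattice triangulation of $P$ is a geometric triangulation $\Delta$ whose vertices are
lattice points. By Betke and McMullen [BM], any such $\Delta$ satisfies
\begin{equation*}
\tag{2.5.1}
h^*(P) \ge h(\Delta).
\end{equation*}
We attach to $\Delta$ the $d$-sphere $S_\Delta = \Delta \cup (\infty * \partial\Delta)$,
where $\infty$ is a new vertex and $*$ denotes the join.

\begin{lem}
Let $Y$ be a set of vertices of $\Delta$ lying in the interior of $P$. Then
$h^*_{d+1-j} \ge \dim J(S_\Delta, Y)_j$ for $1 \le j \le d+1$.
\end{lem}

\begin{proof}
Put $R = R(S_\Delta)$. No vertex of $Y$ is adjacent to $\infty$, so
$J(S_\Delta,Y)_j$ is orthogonal to $(x_\infty R)_{d+1-j}$. By (2.1.2), its dimension is
at most that of $(R/x_\infty R)_{d+1-j}$. But $R/x_\infty R = R(\Delta)$, and the
assertion follows from (2.1.1) and (2.5.1).
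\end{proof}

\section{The proof of Theorem 1.2}

\para
We recall how to prescribe faces of a subdivision; see [DRS]. Let $A$ be a set of lattice
points of $P$, and $\varphi : \R^d \to \R$ a function. Give each $a \in A$ the height
$\varphi(a)$, and each vertex $a$ of $P$ outside $A$ the height $\varphi(a) + 1$. The lower
faces of the convex hull of the lifted points define a polytopal subdivision
$\mathcal S(A,\varphi)$ of $P$, whose vertices are lattice points. The following is
immediate from the definition.
\par\medskip\noindent
(3.1.1) \ If $\ell$ is a linear functional with $\ell \le \varphi$, then
$\conv\{a \in A \mid \ell(a) = \varphi(a)\}$ is a face of $\mathcal S(A,\varphi)$.
\par\medskip
Any polytopal subdivision can be refined to a triangulation without new vertices. Faces
which are already simplices are not affected by this.

\para
Let $K'$ be the stellar subdivision of a pure complex $K$ at an edge $F = \{a,b\}$, with
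new vertex $z$. We call this an edge subdivision. Counting faces gives
\begin{equation*}
\tag{3.2.1}
h(K') = h(K) + t\,h(\lk F).
\end{equation*}
If $K$ is flag, then so is $K'$. Indeed, a clique of $K'$ does not contain $F$, and it
becomes a clique of $K$ when $z$, if present, is replaced by $a$ and $b$.
\par
A complete simplicial fan is called projective if there is a continuous function
$\varphi$, linear on each cone, which is strictly convex across each wall. For a maximal
cone $\sigma$, the linear functional $\ell_\sigma$ which agrees with $\varphi$ on $\sigma$
then satisfies $\ell_\sigma \le \varphi$, with equality exactly on $\sigma$. A stellar
subdivision of a projective fan is projective, as one sees by lowering $\varphi$ slightly
on the new ray. We identify a simplicial fan with the complex on a set of generators of
its rays. For a basis $w_1, \dots, w_d$ of $\R^d$, let $\Diamond$ be the boundary complex
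of the cross-polytope with vertices $\pm w_j$.

\begin{lem}
Let $G$ be a finite set of non-zero vectors containing all the $\pm w_j$, no two of which
are positive multiples of each other. There is a complete projective simplicial fan
$\Sigma$ with ray generators $G$ which, as an abstract complex, is obtained from
$\Diamond$ by $|G| - 2d$ edge subdivisions.
\end{lem}

\begin{proof}
We argue by induction on $d$, starting from the trivial case $d = 1$. Write
$\R^d = V' \oplus \R w_d$, where $V'$ is spanned by $w_1, \dots, w_{d-1}$, and let $\pi$
be the projection to $V'$. For each ray of $V'$ meeting $\pi(G - \{\pm w_d\})$, choose one
element of $G - \{\pm w_d\}$ above it. Let $G_0$ be the set of chosen elements; we arrange
that it contains $\pm w_1, \dots, \pm w_{d-1}$. The induction hypothesis, applied to
$\pi(G_0)$, gives a fan $\Sigma'$ in $V'$ and a function $\varphi'$ as in 3.2.
\par
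Let $\psi$ be the function on $V'$, linear on the cones of $\Sigma'$, such that
$g = \pi(g) + \psi(\pi(g))w_d$ for $g \in G_0$. The homeomorphism
$v + sw_d \mapsto v + (s + \psi(v))w_d$ is linear on each cone
$\sigma \pm \R_{\ge0}w_d$ with $\sigma \in \Sigma'$. Hence the images of these cones
form a complete simplicial fan with generators $G_0 \cup \{\pm w_d\}$. This fan is
projective, since for large $M$ the function
\begin{equation*}
v + sw_d \longmapsto M\varphi'(v) + |s - \psi(v)|
\end{equation*}
is strictly convex across all of its walls. As a complex it is the suspension of
$\Sigma'$. Suspension commutes with edge subdivisions, so it is obtained from $\Diamond$
by edge subdivisions.
\par
Now insert the remaining elements of $G$ one at a time. Each of them lies in a half-plane
$\R w_d + \R_{\ge0}g$ with $g \in G_0$. At every stage this half-plane is a union of
2-dimensional cones of the fan. So the new vector lies in the relative interior of such a
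cone, and the stellar subdivision at it is an edge subdivision. Each edge subdivision adds
one vertex, which gives their number.
\end{proof}

\begin{prop}
Let $w_1, \dots, w_d$ be linearly independent vertices of $P$, and $Z$ a set of lattice
points of $P$ containing $0$ and all the $\pm w_j$. There are a lattice triangulation
$\Delta$ of $P$ and a subcomplex $K \subset \Delta$, which is a $d$-ball with vertex set
$Z$, such that
\begin{equation*}
\tag{3.4.1}
h(K) \ge (1+t)^d + (|Z| - 2d - 1)\,t(1+t)^{d-2}.
\end{equation*}
\end{prop}

\begin{proof}
Let $G$ consist of the outermost point of $Z$ on each ray from the origin which meets
$Z - \{0\}$. Then $G$ contains the $\pm w_j$. Take $\Sigma$ as in Lemma 3.3, and $\varphi$
as in 3.2. All the complexes between $\Diamond$ and $\Sigma$ are flag spheres, and so are
the links of their edges. By (3.2.1) and Corollary 2.3,
\begin{equation*}
h(\Sigma) \ge (1+t)^d + (|G| - 2d)\,t(1+t)^{d-2}.
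\end{equation*}
By (3.1.1), applied to the $\ell_\sigma$, the simplices of the cone $0 * \Sigma$ are faces
of $\mathcal S(G \cup \{0\}, \varphi)$. Thus the ball $0 * \Sigma$ is a subcomplex of a
lattice triangulation of $P$. Its $h$-polynomial is $h(\Sigma)$.
\par
We subdivide this triangulation stellarly at the remaining points of $Z$, going inwards
along each ray. Each step subdivides an edge with endpoint $0$, and the star of $0$ remains
a cone over a copy of $\Sigma$. So the link of the edge is isomorphic to a vertex link of
$\Sigma$. By (3.2.1) and Corollary 2.3, the step increases the $h$-polynomial of the ball
by at least $t(1+t)^{d-1} \ge t(1+t)^{d-2}$. The resulting triangulation $\Delta$ and ball
$K$ satisfy (3.4.1).
\end{proof}

\para
We prove Theorem 1.2 (i). Apply Proposition 3.4 with $Z = P \cap \Z^d$. The restriction
$R(\Delta) \to R(K)$ is surjective, so $h(\Delta) \ge h(K)$ by (2.1.1). Now (i) follows
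from (2.5.1) and (3.4.1).

\para
We prove Theorem 1.2 (ii). If $i \ge d/2$, then
$\binom{d-2}{d-i-1} = \binom{d-2}{i-1} \ge \binom{d-2}{i}$, and (ii) follows from (i)
applied to $d - i$. So we may assume that $j = i + 1$ satisfies $j \le (d+1)/2$.
\par
Let $Y$ be the set of interior lattice points of $P$, and
$W = \{\pm w_1, \dots, \pm w_d\}$. Apply Proposition 3.4 with $Z = Y \cup W$. Let
$\Theta_W$ be obtained from $\Theta$ by setting $x_v = 0$ for $v \notin W$. We claim that
the vectors $p_v \in \Q^{d+1}$ for $S_\Delta$ can be chosen so that
\begin{equation*}
\tag{3.6.1}
\dim\bigl(\Q[\Diamond]/(\Theta_W)\bigr)_j \le \binom dj - \binom d{j-1}.
\end{equation*}
Both (3.6.1) and the independence required in 2.1 are Zariski open conditions. Hence it
is enough to find any $d+1$ linear forms satisfying (3.6.1). Take the $d$ forms
$x_{w_k} - x_{-w_k}$ together with $\sum_k x_{w_k}$. The quotient is
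\begin{equation*}
\Q[y_1, \dots, y_d]/(y_1^2, \dots, y_d^2,\ y_1 + \cdots + y_d).
\end{equation*}
It has the required dimension in degree $j$, because the inclusion matrix of
$(j-1)$-subsets and $j$-subsets of a $d$-set has rank $\binom d{j-1}$ over $\Q$ when
$j \le (d+1)/2$, by [G].
\par
The surjection $R(S_\Delta) \to R(K)$ maps $J(S_\Delta, Y)$ onto $J(K,Y)$. Since $0$ is a
vertex of $\Delta$, no pair $\{w_k, -w_k\}$ is an edge. So the faces of $K$ contained in
$W$ belong to $\Diamond$, and $R(K)/J(K,Y)$ is a quotient of $\Q[\Diamond]/(\Theta_W)$.
By Lemma 2.6, (3.6.1) and (3.4.1), we obtain
\begin{align*}
h^*_{d+1-j} \ge \dim J(K,Y)_j &\ge h_j(K) - \binom dj + \binom d{j-1} \\
 &\ge \binom d{j-1} + (I-1)\binom{d-2}{j-1}.
\end{align*}
This is (ii), and the proof of Theorem 1.2 is complete.

\section{Nested sets}

We keep the notation of 1.4. For $\ve \in \{\pm1\}^{d-2}$, put
$F_\ve = \{\ve_1u_1, \dots, \ve_{d-2}u_{d-2}\}$. These sets span the facets of $C$. A
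nested set $X$ is a disjoint union of chains $x_1 \prec \cdots \prec x_k$, one for each
half-hyperplane which meets $X$. For each chain we put $x_0 = 0$.

\begin{lem}
Let $X$ be a non-empty nested set. There is a lattice triangulation $\Delta$ of $P$ such
that $F_\ve \cup \{x_{s-1}, x_s\}$ is a face of $\Delta$ for every $\ve$, every chain, and
$1 \le s \le k$.
\end{lem}

\begin{proof}
Let $A$ consist of the $\pm u_j$ and the largest elements of the chains. Let $\varphi$ be
the Euclidean distance to $U$. For a given chain, let $\ell$ be the inner product with the
unit vector in its half-hyperplane which is orthogonal to $U$. Then $\ell \le \varphi$,
with equality exactly on the closure of that half-hyperplane. By (3.1.1), $\Pyr(x_k)$ is a
face of $\mathcal S(A,\varphi)$.
\par
The stellar subdivision of a polytopal complex at a point $x$ replaces each face containing
$x$ by the pyramids with apex $x$ over those of its faces which do not contain $x$. For
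each chain in turn, we subdivide at $x_{k-1}, \dots, x_1$ in this order. The point
$x_{s-1}$ lies in the relative interior of the face $\Pyr(x_s)$, which is cut into
$\Pyr(x_{s-1})$ and the simplices spanned by $F_\ve \cup \{x_{s-1}, x_s\}$. After all the
chains have been treated, we subdivide at $0$, which lies in the relative interior of the
face $C$. This cuts each $\Pyr(x_1)$ into the simplices spanned by $F_\ve \cup \{0, x_1\}$.
\par
A subdivision at a point of one chain does not affect the pyramids of the other chains.
Moreover, each subdivision point lies in the relative interior of a face containing $C$,
and such a face is not a face of any of the simplices listed above. So these simplices
survive all the later steps. A refinement to a triangulation without new vertices has the
required property.
\end{proof}

\para
We prove Theorem 1.5. Take $\Delta$ as in Lemma 4.1. Let $Y$ consist of $0$ and the $m$
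points of $X$ in the interior of $P$, and let $S_\ve$ be the link of $F_\ve$ in $S_\Delta$.
This is a 2-sphere. It contains the path $0, x_1, \dots, x_k$ of every chain, hence all the
points of $X \cup \{0\}$.
\par
The vertices $u_j$ and $-u_j$ are not in $Y$. They are not adjacent, since their midpoint
$0$ is a vertex of $\Delta$. We apply Lemma 2.2 to $\pm u_1$ in $S_\Delta$, then to
$\pm u_2$ in the two links, and so on. This yields
\begin{equation*}
\tag{4.2.1}
H(J(S_\Delta, Y)) \ge \sum_\ve t^{\nu(\ve)}H(J(S_\ve, Y)),
\end{equation*}
where $\nu(\ve)$ is the number of negative entries of $\ve$.
\par
By (1.4.1), all the members of a chain, except possibly the largest, lie in the interior of
$P$. Therefore $Y$ induces a connected subgraph of $S_\ve$, and $\widehat Y$ contains
$X \cup \{0\}$. At least $n - m \ge 3$ vertices of $S_\ve$ are not in $Y$. By Lemma 2.4 and
(4.2.1),
\begin{equation*}
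H(J(S_\Delta,Y)) \ge (1+t)^{d-2}\bigl((m+1)t + (n-2)t^2 + t^3\bigr).
\end{equation*}
Replacing $t^j$ by $t^{d+1-j}$ and applying Lemma 2.6, we obtain Theorem 1.5.

\para
We prove Theorem 1.6 in the cases (a) and (b). By 1.1 we may assume that $d \ge 3$. For
linearly independent boundary lattice points $v_1, \dots, v_d$, put $u_j = v_j$ for
$j \le d-2$. Let $X$ consist of $\pm v_{d-1}, \pm v_d$ and the non-zero interior lattice
points. Suppose that
\par\medskip\noindent
(4.3.1) \ $X$ is disjoint from $U$ and is nested.
\par\medskip\noindent
Then Theorem 1.5 applies with $m = I - 1$ and $n = I + 3$. It gives
\begin{equation*}
h^*(P) \ge (1+t)^{d-2}\bigl(1 + (I+1)t + It^2\bigr) = (1+t)^{d-1}(1 + It),
\end{equation*}
which is (1.1.2). So it remains to verify (4.3.1) for a suitable choice of the $v_j$.
\par
In the case (b), take the given $v_j$. Each point of $X$ is linearly independent of
$v_{d-1}$ or of $v_d$, so it is not in $U$. Two points of $X$ with the same half-hyperplane
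are dependent modulo $U$. Hence they lie on the same ray from the origin, and (4.3.1) holds.
\par
In the case (a), let $L$ be a 2-dimensional linear subspace containing the interior lattice
points. Triangulate $\partial P$ without new vertices. The cones over the maximal simplices
cover $\R^d$, so one of them meets $L$ in a 2-dimensional cone $D$. Let $v_1, \dots, v_d$ be
the vertices of that simplex, and $\xi_1, \dots, \xi_d$ the coordinates with respect to this
basis. Let $q, q'$ be the points of the simplex on the two boundary rays of $D$. Then
$q, q' \in \partial P$, and their coordinates are non-negative with sum 1.
\par
The cone $D$ is pointed, and is defined in $L$ by the inequalities $\xi_j \ge 0$. So each of
$q, q'$ is killed by a coordinate which does not vanish on all of $L$, and these two
coordinates are linearly independent on $L$. After renumbering, we may assume that they are
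$\xi_d$ for $q$ and $\xi_{d-1}$ for $q'$. It follows that $\R^d = U \oplus L$. Thus $X$ is
disjoint from $U$, and each half-hyperplane meets $L$ in a ray. In particular, interior
lattice points with the same half-hyperplane are comparable.
\par
The points $\pm v_{d-1}, \pm v_d$ have four different half-hyperplanes. That of $v_{d-1}$
meets $L$ in $\R_{>0}q$. So an interior lattice point in it has the form
\begin{equation*}
cq = c\,\xi_{d-1}(q)\,v_{d-1} + \sum_{j \le d-2}c\,\xi_j(q)\,u_j \qquad (0 < c < 1),
\end{equation*}
and $cq \prec v_{d-1}$ by (1.4.1). The points $-v_{d-1}$ and $\pm v_d$ are treated in the
same way, using $-q$ and $\pm q'$. This proves (4.3.1).

\section{Cross-polytopes}

\begin{prop}
The inequalities $(1.1.1)$ hold if $P = \conv(\pm v_1, \dots, \pm v_d)$.
\end{prop}

\begin{proof}
Let $\|x\|$ be the sum of the absolute values of the coordinates of $x$ in the basis
$v_1, \dots, v_d$. As $P$ is the unit ball of this norm, we have
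$h^*(P) = (1-t)^d\sum_{x \in \Z^d}t^{\lceil\|x\|\rceil}$.
\par
Fix a coset $\gamma$ of $\sum_j\Z v_j$ in $\Z^d$. Let $a_j \in [0, 1/2]$ be the distance
from $\Z$ of the $j$-th coordinate of its elements. For $T \subset \{1, \dots, d\}$, put
\begin{equation*}
a(T) = \sum_{j \in T}a_j, \qquad \alpha = \sum_{j=1}^d a_j, \qquad
e(T) = |T| + \alpha - 2a(T).
\end{equation*}
The absolute value of the $j$-th coordinate runs through the two progressions $a_j + k$ and
$1 - a_j + k$, with $k \ge 0$. Hence $\gamma$ contributes $\sum_T t^{\lceil e(T)\rceil}$ to
$h^*(P)$. Passing from $T$ to its complement replaces $e(T)$ by $d - e(T)$. So the
contribution of $\gamma$ to $s(t) = \sum_i(h^*_i + h^*_{d-i})t^i$ is
\begin{equation*}
s_\gamma(t) = \sum_T\bigl(t^{\lceil e(T)\rceil} + t^{\lfloor e(T)\rfloor}\bigr).
\end{equation*}
Since $s(0) = I + 1$, it is enough to show that
\begin{equation*}
\tag{5.1.1}
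s_\gamma(t) \ge s_\gamma(0)(1+t)^d.
\end{equation*}
\par
We have $e(T) \ge \alpha$ for all $T$. If $\alpha \ge 1$, then $s_\gamma(0) = 0$. If
$\alpha = 0$, then $s_\gamma(t) = 2(1+t)^d$. In both cases (5.1.1) holds, so let
$0 < \alpha < 1$. Then $|e(T) - |T|| \le \alpha < 1$. Thus $|T|$ is one of the two roundings
of $e(T)$, and $s_\gamma(t) \ge (1+t)^d$. This proves (5.1.1) if $s_\gamma(0) = 1$.
\par
Otherwise $e(T) < 1$ for some non-empty $T$. This forces $T = \{j\}$ with $2a_j > \alpha$.
For any $T'$ not containing $j$ we then have $2a(T') < \alpha < 2a(T' \cup \{j\})$. So both
$e(T')$ and $e(T' \cup \{j\})$ lie strictly between $|T'|$ and $|T'| + 1$. Summing over $T'$
gives $s_\gamma(t) = 2(1+t)^d$, and (5.1.1) holds again.
\end{proof}

\para
Finally, consider the case (c) of Theorem 1.6, and put
$P' = \conv(\pm v_1, \dots, \pm v_d)$. Then $P' \subset P$, and the two polytopes have the
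same interior lattice points. Stanley's monotonicity theorem [S2] gives
$h^*(P) \ge h^*(P')$. Hence (1.1.1) for $P$ follows from Proposition 5.1 for $P'$. This
completes the proof of Theorem 1.6.

\begin{thebibliography}{BHW}
\bibitem[AH]{AH} K. Adiprasito and J. Hakavuori, Of links and rings, arXiv:2612.37506.
\bibitem[At]{At} C. A. Athanasiadis, Some combinatorial properties of flag simplicial
pseudomanifolds and spheres, Ark. Mat. {\bf 49} (2011), 17--29.
\bibitem[BM]{BM} U. Betke and P. McMullen, Lattice points in lattice polytopes,
Monatsh. Math. {\bf 99} (1985), 253--265.
\bibitem[BHW]{BHW} C. Bey, M. Henk and J. M. Wills, Notes on the roots of Ehrhart
polynomials, Discrete Comput. Geom. {\bf 38} (2007), 81--98.
\bibitem[Br]{Br} B. Braun, An Ehrhart series formula for reflexive polytopes,
Electron. J. Combin. {\bf 13} (2006), Note 15.
\bibitem[DRS]{DRS} J. A. De Loera, J. Rambau and F. Santos, Triangulations: Structures for
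Algorithms and Applications, Springer, 2010.
\bibitem[EPW]{EPW} H. Edelsbrunner, F. P. Preparata and D. B. West, Tetrahedrizing point sets
in three dimensions, J. Symbolic Comput. {\bf 10} (1990), 335--347.
\bibitem[G]{G} D. H. Gottlieb, A certain class of incidence matrices,
Proc. Amer. Math. Soc. {\bf 17} (1966), 1233--1237.
\bibitem[HT]{HT} M. Henk and M. Tagami, Lower bounds on the coefficients of Ehrhart
polynomials, European J. Combin. {\bf 30} (2009), 70--83.
\bibitem[He]{He} M. Henze, A Blichfeldt-type inequality for centrally symmetric convex bodies,
Monatsh. Math. {\bf 170} (2013), 371--379.
\bibitem[Hi]{Hi} T. Hibi, A lower bound theorem for Ehrhart polynomials of convex polytopes,
Adv. Math. {\bf 105} (1994), 162--165.
\bibitem[S1]{S1} R. P. Stanley, On the number of faces of centrally-symmetric simplicial
polytopes, Graphs Combin. {\bf 3} (1987), 55--66.
\bibitem[S2]{S2} R. P. Stanley, A monotonicity property of $h$-vectors and $h^*$-vectors,
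European J. Combin. {\bf 14} (1993), 251--258.
\bibitem[S3]{S3} R. P. Stanley, Combinatorics and Commutative Algebra, 2nd ed.,
Birkh\"auser, 1996.
\bibitem[V]{V} The Bey--Henk--Wills volume conjecture for origin-symmetric lattice polytopes,
preprint, arXiv:2612.44341.
\end{thebibliography}

\end{document}
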